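# Relation between microcanonical ensemble, Boltzmann, Fermi-Dirac, and Bose-Einstein distribution: Optimal error for arbitrary spectra and any number of conserved quantities

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Fermi-Dirac and Bose-Einstein distributions follow from a Boltzmann ratio $n_2/n_1$ and the quantum principle $n_1=1\mp n_2$. In a finite isolated gas, the Boltzmann ratio cannot be assumed. We derive it by counting states and determine the worst-case entropy error exactly. Let an ideal gas have $M$ modes and $r$ non-negative conserved quantities, each bounded from above. We prove that its grand canonical entropy exceeds its microcanonical entropy by at most the entropy of $r$ particles spread evenly over $M$ modes. For the energy alone, this is $\ln[M^M/(M-1)^{M-1}]$ for fermions and $\ln[(M+1)^{M+1}/M^M]$ for bosons. The bound holds for every spectrum and every energy, without a thermodynamic limit, and it is optimal whenever $r$ divides $M$. It also limits the total relative entropy between the true population numbers and the Fermi-Dirac or Bose-Einstein distribution, and hence the deviations of the ratios $n_2/n_1$ from the Boltzmann distribution.

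## I. Introduction

According to the Boltzmann distribution, two levels with energies $E_1$ and $E_2$ in equilibrium at temperature $T$ have mean population numbers in the ratio

$$\frac{n_2}{n_1}=e^{-(E_2-E_1)/k_BT}. \tag{1}$$

Pollnau [1] combined this ratio with the quantum principle

$$n_1=1-\eta n_2, \tag{2}$$

where $\eta=1$ for fermions and $\eta=-1$ for bosons. He thereby obtained the Fermi-Dirac and Bose-Einstein distributions,

$$n_2=\frac{1}{e^{(E_2-E_1)/k_BT}+\eta}, \tag{3}$$

as special cases of the Boltzmann distribution. That derivation presupposes a temperature and gives no error estimate. For a mode coupled to an ideal reservoir, none is needed. In an isolated gas, however, Eq. (1) can fail: if the available energy lies just below the lowest excitation energy, every mode is empty, whereas Eq. (3) assigns a positive temperature to this energy.

We will determine how large such a failure can be. Let $W$ be the number of states accessible to a gas with $M$ modes and $r$ conserved quantities, and let $S$ be the entropy of the corresponding distribution of Eq. (3), in units of $k_B$. Let $s(f)$ be the entropy of one mode with mean population $f$. Our main result is

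$$0\le S-\ln W\le \Delta,\qquad \Delta=M\,s(r/M). \tag{4}$$

Precise definitions are given in Section II. For fermions we take $r\le M/2$; otherwise the trivial bound $M\ln2$ applies. For $r=1$, $\Delta$ is approximately $\ln(eM)$, and it cannot be lowered.

The left-hand inequality is classical. It underlies the bounds of Rankin [2] and Chernoff [3] and the maximum-entropy method of Barvinok and Hartigan [4]. Estimates in the opposite direction usually rest on a saddle-point or central-limit argument and restrict the spectrum [4–7]. Finite-size equivalence of ensembles has been proved for spin systems with decaying correlations [8,9]; Tasaki [9] obtained a ratio of order $M^{1/2+\epsilon}$ for $M$ sites at a suitably tuned energy. Lower bounds in terms of the maximum entropy are also known for contingency tables [10], and Pafis [11] found the optimal order in the analogous problem for half-spaces and convex bodies.

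The closest earlier result is due to Chen, Ma, Mao, and Zhang [12]. As a step in an algorithm for counting knapsack solutions, they proved a bound that, in our notation, gives $e^S\le CMW$ for fermions and $r=1$, with $C$ between 4 and 5. Equation (4) replaces this factor by the optimal one, and it does so for bosons as well as fermions and for any number of conserved quantities. We are not aware of an earlier determination of the optimal factor in any of these cases.

In Section II, we will define the two ensembles. Section III recalls a geometric tool. We will prove Eq. (4) for fermions in Section IV and for bosons in Sections V and VI. In both cases, a mode is switched off continuously, and a maximum principle controls the resulting change of $S-\ln W$. In Section VII, we will show that $\Delta$ is optimal. In Section VIII, we will return to Eq. (1) and obtain it for the isolated gas, with an error bound.

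## II. Microcanonical ensemble and quantum principle

A state of the gas is a list $k=(k_1,\dots,k_M)$ of occupation numbers, with $k_j\in\{0,1\}$ for fermions and $k_j\in\{0,1,2,\dots\}$ for bosons. A particle in mode $j$ carries a non-zero vector $a_j\in\mathbb R^r$ of non-negative charges, such as its energy. Given a vector $b$ with positive components, a state is accessible if

$$\sum_j k_ja_j\le b. \tag{5}$$

Inequalities between vectors are componentwise. In the microcanonical ensemble, each of the $W$ accessible states has probability $1/W$. Energy shells will be treated in Section VIII.

Two examples show the scope of Eq. (5).

(i) For $r=1$, let $a_j$ be the energy difference $E_2-E_1$ of mode $j$. This is the setting of Ref. [1], and it includes cavity radiation. For fermions, the differences may have either sign, as they do when $E_1$ is the chemical potential of a degenerate gas. Interchanging "occupied" and "empty" makes a negative difference positive. A fermionic mode with zero difference doubles both $W$ and $e^S$ and can be omitted.

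(ii) For exactly $N$ bosons with mode energies $\varepsilon_0\le\varepsilon_1\le\dots\le\varepsilon_M$ and total energy at most $E$, the occupation of the lowest mode is determined by the others. These obey Eq. (5) with $r=2$, $a_j=(1,\varepsilon_j-\varepsilon_0)$, and $b=(N,E-N\varepsilon_0)$.

The largest entropy of a single mode with mean population $f$ is

$$s(f)=-f\ln f-\frac{1-\eta f}{\eta}\ln(1-\eta f),\qquad s'(f)=\ln\frac{1-\eta f}{f}. \tag{6}$$

The quantum principle of Eq. (2) appears in the derivative. The grand canonical entropy is

$$S=\max\Big\{\sum_j s(f_j):\ \sum_j f_ja_j\le b\Big\}, \tag{7}$$

where $0\le f_j\le1$ for fermions and $f_j\ge0$ for bosons. Since $s$ is strictly concave and $s'$ diverges at the ends of its range, the maximizer is unique and lies inside that range. There is a vector $\theta\ge0$ of Lagrange multipliers with $\theta\cdot(b-\sum_jf_ja_j)=0$ and

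$$\frac{f_j}{1-\eta f_j}=e^{-\theta\cdot a_j}. \tag{8}$$

For $r=1$ and $\theta=1/k_BT$, these are Eqs. (1)–(3).

Let $P(k)$ be the grand canonical probability of a state, in which the modes are independent, with Bernoulli or geometric distributions of means $f_j$. Then

$$-\ln P(k)=\sum_j\big[s(f_j)+s'(f_j)(k_j-f_j)\big]=S-\theta\cdot\Big(b-\sum_jk_ja_j\Big). \tag{9}$$

Every accessible state therefore has $P(k)\ge e^{-S}$. Summation gives $W\le e^S$, the left-hand side of Eq. (4).

We will also need the relative entropy of two single-mode distributions with means $f'$ and $f$,

$$D(f'\|f)=s(f)+s'(f)(f'-f)-s(f')\ge0. \tag{10}$$

## III. Isotropic position of the charges

The proofs require that the charge of one mode can be shared evenly among the others. This is achieved by the radial isotropic position of Barthe [13] and Forster [14], applied in a suitable subspace as in Ref. [15]. The statement is known; we include its short proof.

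*Let the non-zero vectors $a_j\in\mathbb R^r$ carry weights $w_j>0$. There are a non-empty set $J$ of modes, a scalar product on the span of their vectors, and a number $\nu\ge\sum_jw_j/r$ such that, with $y_j=|a_j|$, $u_j=a_j/y_j$, and $c_{ij}=\langle u_i,u_j\rangle$,*

$$\sum_{j\in J}w_jc_{ij}u_j=\nu u_i,\qquad \sum_{j\in J}w_jc_{ij}^2=\nu\qquad(i\in J). \tag{11}$$

Write $w(L)$ for the total weight of the vectors in a subspace $L$. Let $\nu$ be the largest value of $w(L)/\dim L$, so that $\nu\ge\sum_jw_j/r$. Choose a maximizing $L$ of smallest dimension $d$, and let $J$ index the vectors in $L$. Every proper non-zero subspace $L'\subset L$ then has $w(L')<\nu\dim L'$.

We minimize $F(\Gamma)=\sum_{j\in J}w_j\ln(a_j^{T}\Gamma a_j)$ over positive definite matrices on $L$ with determinant one. Consider a sequence of such matrices with eigenvalues $\gamma_1\le\dots\le\gamma_d$ and $\gamma_d/\gamma_1\to\infty$. Along a subsequence, the orthonormal eigenvectors converge. Let $L_l$ be spanned by the first $l$ limiting eigenvectors. A vector in $L_l\setminus L_{l-1}$ eventually satisfies $a_j^T\Gamma a_j\ge\text{const}\cdot\gamma_l$. Summation by parts, with $\sum_l\ln\gamma_l=0$, gives

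$$F\ge\sum_{l<d}\big[\nu l-w(L_l)\big]\ln\frac{\gamma_{l+1}}{\gamma_l}-\text{const}\to\infty. \tag{12}$$

Hence a minimizer exists, and we take it as the scalar product. Stationarity states that $\sum_{j\in J}w_ju_ju_j^T$ is a multiple of the identity. Its trace is $\nu d$, which proves Eq. (11).

All lengths $y_j$ may be multiplied by a common factor without affecting Eq. (11). We will use this freedom to select a mode.

## IV. Pauli's exclusion principle and number of fermionic states

Denote the given bound in Eq. (5) by $b^0$. Choose a vector $\xi>0$ so small that the states with $\sum_jk_ja_j<b^0+\xi$ are exactly the accessible ones. We give an occupied mode a weight $\lambda_j\in[0,1]$ and define

$$W(\lambda,b)=\sum_{k:\ \sum_jk_ja_j<b+\xi}\ \prod_j\lambda_j^{k_j}, \tag{13}$$

$$S(\lambda,b)=\max\Big\{\sum_j\big[s(f_j)+f_j\ln\lambda_j\big]:\ \sum_jf_ja_j\le b\Big\}, \tag{14}$$

$$G(\lambda)=\min_{0<\zeta\le1}\Big\{\sum_j\ln(1+\lambda_j\zeta)-r\ln\zeta\Big\}. \tag{15}$$

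In Eq. (14), $f_j=0$ if $\lambda_j=0$. We will show that

$$S(\lambda,b)-\ln W(\lambda,b)\le G(\lambda)\qquad(0\le b\le b^0). \tag{16}$$

If all $\lambda_j=1$ and $r\le M/2$, the minimum in Eq. (15) lies at $\zeta=r/(M-r)$ and equals $\Delta$. Thus Eq. (16) contains Eq. (4).

For the minimizing $\zeta$, put $\tau_j=\lambda_j\zeta/(1+\lambda_j\zeta)$. Either $\zeta=1$, or $\sum_j\tau_j=r$ and consequently $\zeta\ge r/M$. It follows that $G$ is continuous. It is also non-decreasing in each $\lambda_j$.

Fix $\kappa>0$ and consider

$$H=S(\lambda,b)-\ln W(\lambda,b)-(1+\kappa)G(\lambda) \tag{17}$$

on the compact set $\lambda\in[0,1]^M$, $0\le b\le b^0$. The function $S$ is upper semicontinuous. Owing to the strict inequality in Eq. (13), $W\ge1$ is lower semicontinuous. Therefore $H$ attains its maximum. Suppose that the maximum is positive and is attained at $(\lambda,b)$. Then $\lambda\ne0$, because $H=0$ at $\lambda=0$. We disregard modes with $\lambda_j=0$ and let $f$ be the maximizer in Eq. (14).

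Replace one weight $\lambda_i$ by $\lambda_ie^{-t}$, with small $t>0$. Keeping $f$ in Eq. (14) and $\zeta$ in Eq. (15) fixed shows that $H$ changes by at least $t[(1+\kappa)\tau_i-\Lambda_i]+o(t)$, where

$$\Lambda_i=f_i-\frac{\lambda_iW(\lambda^{(i)},b-a_i)}{W(\lambda,b)} \tag{18}$$

and $\lambda^{(i)}$ is $\lambda$ with its $i$th entry set to zero. Since $\tau_i>0$, we reach a contradiction as soon as we find a mode with $\Lambda_i\le\tau_i$.

Any mode with $f_i\le\tau_i$ will do, so assume $f_j>\tau_j$ for all $j$. We always have $f_j\le\lambda_j/(1+\lambda_j)\le1/2$, because lowering a larger $f_j$ would preserve the constraints and increase the sum in Eq. (14). Hence $\zeta<1$ and $\sum_j\tau_j=r$.

Apply Section III with $w_j=\tau_j$. Then $\nu\ge1$, and the numbers $\rho_j=\tau_j/\nu$ satisfy $\rho_j<f_j\le1/2$. Scale the lengths so that

$$y_j^2f_j(1-f_j)\ge\rho_j(1-\rho_j)\qquad(j\in J), \tag{19}$$

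with equality for some mode $i$. We will show that this mode has $\Lambda_i\le\tau_i$. Equation (19) and $\rho_j<f_j$ imply $y_jf_j\ge\rho_j$. They also imply that

$$x=\frac{y_i(1-f_i)}{1-\rho_i}\quad\text{satisfies}\quad x^2=\frac{\rho_i(1-f_i)}{f_i(1-\rho_i)}<1. \tag{20}$$

We now fill mode $i$ and take the required charge from the other modes in $J$:

$$f_i'=1,\qquad f_j'=f_j(1-h_j),\qquad h_j=\frac{x\rho_jc_{ij}}{y_jf_j}\qquad(j\in J,\ j\ne i). \tag{21}$$

Modes outside $J$ are unchanged. Since $|h_j|\le x<1$ and $f_j\le1/2$, the new populations lie in $[0,1]$. By Eq. (11),

$$\sum_{j\ne i}(f_j-f_j')a_j=x(1-\rho_i)u_i=(1-f_i)a_i, \tag{22}$$

so the total charge is unchanged.

To estimate the entropy cost, write $o_j=f_j/(1-f_j)$. Taylor's formula and Eq. (19) give, for $j\ne i$,

$$D(f_j'\|f_j)\le\rho_jc_{ij}^2x^2\int_0^1\frac{(1-t)\,dt}{(1-\rho_j)(1-h_jt)(1+o_jh_jt)}. \tag{23}$$

The denominator is at least $(1-h_j^2t^2)/2$. For $h_j\le0$, this follows from $o_j\le1$ and $\rho_j\le1/2$. For $h_j>0$, it follows from

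$$(1-\rho_j)(1+o_jh_jt)\ge1-\rho_j+\rho_jh_jt\ge\tfrac12(1+h_jt).$$

Since $\sum_{j\ne i}\rho_jc_{ij}^2\le1$ by Eq. (11), we obtain

$$\sum_{j\ne i}D(f_j'\|f_j)\le2x^2\int_0^1\frac{1-t}{1-x^2t^2}\,dt=\sum_{l\ge1}\frac{x^{2l}}{l(2l-1)}\le-\ln(1-x^2). \tag{24}$$

Next, expand the sum in Eq. (14) at $f'$ by means of Eq. (10). The linear term vanishes, because $f$ is a maximizer and $f\pm t(f'-f)$ is admissible for small $t$. With $D(1\|f_i)=-\ln f_i$, this yields

$$\ln\lambda_i+S(\lambda^{(i)},b-a_i)\ge S(\lambda,b)+\ln f_i+\ln(1-x^2). \tag{25}$$

We have $b-a_i\ge\sum_{j\ne i}f_j'a_j\ge0$, so $(\lambda^{(i)},b-a_i)$ lies in the domain of $H$. The value of $H$ there cannot exceed the maximum, and $G(\lambda^{(i)})\le G(\lambda)$. Therefore

$$\frac{\lambda_iW(\lambda^{(i)},b-a_i)}{W(\lambda,b)}\ge\lambda_i\,e^{S(\lambda^{(i)},b-a_i)-S(\lambda,b)}\ge f_i(1-x^2). \tag{26}$$

Inserting this result and Eq. (20) into Eq. (18) gives

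$$\Lambda_i\le f_ix^2=\rho_i\frac{1-f_i}{1-\rho_i}\le\rho_i\le\tau_i. \tag{27}$$

This is the required contradiction. Thus $H\le0$ for every $\kappa>0$, which proves Eq. (16) and, with it, Eq. (4) for fermions.

## V. Quantum principle for bosons and number of bosonic states

We switch off a bosonic mode by lowering its degeneracy $g_j$, treated as a real number in $[0,1]$. With $\xi$ chosen as before, define

$$W(g,b)=\sum_{k:\ \sum_jk_ja_j<b+\xi}\ \prod_j\binom{g_j+k_j-1}{k_j}, \tag{28}$$

$$S(g,b)=\max\Big\{\sum_jg_js(N_j/g_j):\ N_j\ge0,\ \sum_jN_ja_j\le b\Big\}. \tag{29}$$

The binomial coefficients are non-negative polynomials in $g_j\ge0$, and they equal one at $g_j=1$. The function

$$g\,s(N/g)=(g+N)\ln(g+N)-g\ln g-N\ln N$$

is continuous for $g,N\ge0$ and vanishes at $g=0$. Put $m=\sum_jg_j$ and $\Delta(m)=m\,s(r/m)$, so that $\Delta(0)=0$ and $\Delta'(m)=\ln(1+r/m)$.

As in Section IV, the function

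$$H=S(g,b)-\ln W(g,b)-(1+\kappa)\Delta(m) \tag{30}$$

attains its maximum on $g\in[0,1]^M$, $0\le b\le b^0$, and vanishes at $g=0$. Suppose that the maximum is positive and is attained at $(g,b)$. Disregard modes with $g_j=0$, and take a maximizer $N$ in Eq. (29). Write $f_j=N_j/g_j$ and $z_j=f_j/(1+f_j)$, so that

$$f_j=\sum_{\ell\ge1}z_j^\ell,\qquad \ln(1+f_j)=\sum_{\ell\ge1}\frac{z_j^\ell}{\ell},\qquad s'(f_j)=-\ln z_j. \tag{31}$$

These are the usual sums over exchange cycles of length $\ell$.

The coefficients in Eq. (28) are generated by $(1-z)^{-g_j}$. Differentiation with respect to the exponent gives $\partial W/\partial g_i=\sum_\ell W(g,b-\ell a_i)/\ell$. Lowering $g_i$ by $t$ at fixed $N$ therefore changes $H$ by at least $t[(1+\kappa)\ln(1+r/m)-\Lambda_i]+o(t)$, where now

$$\Lambda_i=\sum_{\ell\ge1}\frac1\ell\Big[z_i^\ell-\frac{W(g,b-\ell a_i)}{W(g,b)}\Big]. \tag{32}$$

It suffices to find a mode with $\Lambda_i\le\ln(1+r/m)$. A mode with $f_i=0$ has this property, so assume that all $f_j>0$.

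Apply Section III with $w_j=g_j$, which gives $\nu\ge m/r$. Define

$$Q(z,y)=y\sum_{\ell\ge1}z^\ell\min(1,\ell y),\qquad Q_j=Q(z_j,y_j). \tag{33}$$

As a function of $y$, $Q$ increases continuously from zero to infinity. We can thus scale the lengths so that $\nu Q_j\ge1$ for all $j\in J$, with equality for some mode $i$.

Let $p$ be a positive integer with $x=py_i<1$. We remove the charge $pa_i$ from the gas by setting, for all $j\in J$,

$$f_j'=\sum_\ell z_j^\ell(1-h_{j\ell}),\qquad h_{j\ell}=\frac{x\,c_{ij}\min(1,\ell y_j)}{\nu Q_j}. \tag{34}$$

Since $|h_{j\ell}|\le x<1$, the new populations are positive. We have $f_j-f_j'=xc_{ij}/(\nu y_j)$, and Eq. (11) gives

$$\sum_{j\in J}g_j(f_j-f_j')a_j=xu_i=pa_i. \tag{35}$$

The entropy cost is expressed through

$$\varphi(h)=(1-h)\ln(1-h)+h=\sum_{l\ge2}\frac{h^l}{l(l-1)}. \tag{36}$$

Start from $s(f')=\min_{0<\zeta<1}\big[\sum_\ell\zeta^\ell/\ell-f'\ln\zeta\big]$, and write $t_\ell=(\zeta/z_j)^\ell$. For $f'=f'_j$, the bracket equals

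$$-f_j'\ln z_j+\sum_\ell\frac{z_j^\ell}{\ell}\big[t_\ell-(1-h_{j\ell})\ln t_\ell\big].$$

The inequality $t-(1-h)\ln t\ge1-\varphi(h)$, together with Eqs. (10) and (31), then yields

$$D(f_j'\|f_j)\le\sum_\ell\frac{z_j^\ell}{\ell}\,\varphi(h_{j\ell}). \tag{37}$$

The series in Eq. (36) shows that $\varphi(h)\le(h/x)^2\varphi(x)$ for $|h|\le x$. Moreover, $\sum_\ell(z_j^\ell/\ell)\min(1,\ell y_j)^2\le Q_j$. Hence

$$\sum_{j\in J}g_jD(f_j'\|f_j)\le\varphi(x)\sum_{j\in J}\frac{g_jc_{ij}^2}{\nu^2Q_j}\le\varphi(x). \tag{38}$$

By Eq. (35), the change of populations, combined with the addition of $p$ particles to mode $i$, conserves all charges. Stationarity of $N$ in this direction gives $\sum_jg_js'(f_j)(f_j-f_j')=-p\ln z_i$. Therefore

$$S(g,b-pa_i)\ge S(g,b)+p\ln z_i-\varphi(x). \tag{39}$$

Equation (35) also ensures that $b-pa_i\ge0$. The maximality of $H$ at $(g,b)$ now implies

$$\frac{W(g,b-pa_i)}{W(g,b)}\ge z_i^p\,e^{-\varphi(py_i)}\qquad(py_i<1). \tag{40}$$

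From $\ln(1-x)\le-2x/(2-x)$ and $(1-x)^2\ge0$, we get

$$\varphi(x)\le\frac{x^2}{2-x}\le\frac{2x^2}{3-x^2},\qquad 1-e^{-\varphi(x)}\le\frac{2\varphi(x)}{2+\varphi(x)}\le\frac23x^2. \tag{41}$$

In Eq. (32), we use Eq. (40) for $\ell y_i<1$ and $W\ge0$ for the remaining terms. The result is $\Lambda_i\le\Omega(z_i,y_i)$, where

$$\Omega(z,y)=\frac23\sum_{\ell y<1}\frac{z^\ell}{\ell}(\ell y)^2+\sum_{\ell y\ge1}\frac{z^\ell}{\ell}. \tag{42}$$

In Section VI, we will prove that

$$\Omega(z,y)\le\ln[1+Q(z,y)]\qquad(0<z<1,\ y>0). \tag{43}$$

It follows that $\Lambda_i\le\ln(1+1/\nu)\le\ln(1+r/m)$, the required contradiction. Thus $H\le0$ for every $\kappa>0$. Setting all $g_j=1$ and $b=b^0$ proves Eq. (4) for bosons.

The upper limit $g_j\le1$ played no role. The same proof gives $S-\ln W\le\Delta(\sum_jg_j)$ for arbitrary positive real degeneracies.

## VI. Inequality between the two cycle sums

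It remains to prove Eq. (43). Write $f=z/(1-z)$. For $y\ge1$, we have $\Omega=\ln(1+f)$ and $Q=yf$, so the inequality holds.

On an interval $1/(K+1)\le y<1/K$, with integer $K\ge1$, the sums have the form $Q=\alpha y^2+\alpha'y$ and $\Omega=\frac23\alpha y^2+\text{const}$, with $\alpha,\alpha'\ge0$. Hence $\ln(1+Q)-\Omega$ is concave in $y^2$, and its infimum lies at an end of the interval. At $y=1/K$, $Q$ is continuous and $\Omega$ jumps upward. It is therefore sufficient to consider $y=1/K$.

For this value of $y$, put $x_\ell=\ell/K$ and

$$A=\sum_{\ell<K}x_\ell^2z^\ell,\qquad B=\frac{z^K}{1-z},\qquad C=\frac1K\sum_{\ell<K}x_\ell z^\ell<\frac12. \tag{44}$$

With a prime denoting the derivative with respect to $z$,

$$Q=C+\frac BK,\qquad z\Omega'=\frac23A+B,\qquad zQ'=A+B\Big(1+\frac fK\Big). \tag{45}$$

Since $f/K-Q=K^{-1}\sum_{\ell<K}(1-x_\ell)z^\ell$, it follows that

$$zQ'-(1+Q)\,z\Omega'=\frac A3(1-2C)+\frac BK\Big[\sum_{\ell<K}(1-x_\ell)z^\ell-\frac23A\Big]. \tag{46}$$

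The first term is non-negative. Because $z^\ell$ decreases with $\ell$, pairing $\ell$ with $K-\ell$ gives

$$\sum_{\ell<K}(1-x_\ell)z^\ell\ge\sum_{\ell<K}x_\ell z^\ell\ge A.$$

The second term is thus non-negative as well, and $\Omega'\le Q'/(1+Q)$. Both sides of Eq. (43) vanish at $z=0$, so integration proves it. The proof of Eq. (4) is complete.

## VII. Extremal spectra and classical limit

Let $r$ divide $M$, and split the modes into $r$ groups of equal size. A particle in group $l$ carries one unit of charge $l$ and no other charge. Set all components of $b$ equal to $1-\delta$, with $0<\delta<1$. Only the empty state is accessible, whereas Eq. (7) spreads $1-\delta$ particles evenly over each group. Thus

$$W=1,\qquad S=M\,s\big((1-\delta)r/M\big)\to\Delta\qquad(\delta\to0). \tag{47}$$

*Consequently, $\Delta$ is the supremum of $S-\ln W$ over all charges and all bounds whenever $r$ divides $M$.* This includes $r=1$.

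The linear growth of $e^S/W$ for $r=1$ does not depend on the modes being inaccessible. Take $M$ modes of unit energy and let the total energy approach a fixed integer $K+1$ from below. For large $M$, $W\sim M^K/K!$ and $e^S\sim[eM/(K+1)]^{K+1}$, so the ratio is again proportional to $M$.

The classical gas, $\eta=0$, has $s(f)=f-f\ln f$ and gives a state the weight $\prod_j1/k_j!$. To cover it, replace each mode by $L$ fermionic copies with $\lambda=1/L$ in Eq. (16). As $L\to\infty$, the weights $\binom Lk L^{-k}$ tend to $1/k!$, and $Ls(f/L)-f\ln L$ tends to $f-f\ln f$. For $r\le M$, the choice $\zeta=r/M$ gives $G\le r\ln(eM/r)$. Hence $S-\ln W\le\Delta$ also holds for $\eta=0$, and Eq. (47) again shows that it is optimal. Table 1 collects the results.

Table 1. Bound $e^\Delta$ on the ratio $e^S/W$. It is optimal whenever $r$ divides $M$.

| Statistics | Principle | $e^\Delta$ | $r=1$, large $M$ |
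|---|---|---|---|
| Fermi-Dirac, $r\le M/2$ | $n_1=1-n_2$ | $\dfrac{M^M}{r^r(M-r)^{M-r}}$ | $e(M-\frac12)+O(1/M)$ |
| Classical, $r\le M$ | $n_1=1$ | $(eM/r)^r$ | $eM$ |
| Bose-Einstein | $n_1=1+n_2$ | $\dfrac{(M+r)^{M+r}}{r^rM^M}$ | $e(M+\frac12)+O(1/M)$ |

## VIII. Boltzmann distribution of the population ratios

We return to $\eta=\pm1$. Equations (4) and (9) show that every accessible state satisfies

$$\frac1W\le e^\Delta P(k). \tag{48}$$

Thus no event is more probable in the isolated gas than $e^\Delta$ times its grand canonical probability. For fermions with $r=1$, the factor is less than $eM$.

Let $n_j$ be the exact microcanonical mean population of mode $j$. Subadditivity of entropy gives $\ln W\le\sum_js(n_j)$. By Eqs. (8) and (10),

$$\sum_js(n_j)=S-\theta\cdot\Big(b-\sum_jn_ja_j\Big)-\sum_jD(n_j\|f_j). \tag{49}$$

The scalar product is non-negative, because the mean charges obey Eq. (5). Together with Eq. (4), this yields

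$$\sum_jD(n_j\|f_j)\le\Delta. \tag{50}$$

The bound applies to the sum over all modes, although each mode may have a different energy.

Equation (50) translates directly into a statement about Eq. (1). In the variable $t=\ln[f/(1-\eta f)]$, we have $df/dt=f(1-\eta f)$. Hence $D(n_j\|f_j)$ is the integral of $(t-t_j)f(1-\eta f)$ from the value $t_j=-\theta\cdot a_j$, which belongs to $f_j$, to the value that belongs to $n_j$. The factor $f(1-\eta f)$ is concave for fermions and increasing for bosons. On the range of integration, it is therefore at least

$$v_j=\min\{n_j(1-\eta n_j),\ f_j(1-\eta f_j)\}.$$

For $r=1$, we restore the notation $n_{2,j}=n_j$, $n_{1,j}=1-\eta n_j$, and $a_j=E_{2,j}-E_{1,j}$, and obtain

$$\sum_jv_j\left[\ln\frac{n_{2,j}}{n_{1,j}}+\frac{E_{2,j}-E_{1,j}}{k_BT}\right]^2\le2\Delta. \tag{51}$$

Modes with $n_j=0$ are omitted from the sum. For general $r$, the second term in the bracket is $\theta\cdot a_j$. *Equation (51) is the Boltzmann distribution of the ratios $n_2/n_1$ for a finite isolated gas.* For a level consisting of $g$ modes with equal charges, the logarithm of the ratio deviates from its Boltzmann value by at most $\sqrt{2\Delta/(gv_j)}$.

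For $r=1$, the leading term $\ln M$ on the right-hand side of Eq. (50) cannot be reduced. Take $b=1$, $L$ modes of energy $1$, and $M-L$ modes of energy $1+\delta$. Each of the first $L$ modes has $n_j=1/(L+1)$. The remaining modes have $f_j\le1/(M-L)$, which by Eq. (8) forces $(1+\delta)\theta\ge\ln(M-L-1)$. Since $D(n_j\|f_j)\ge n_j\theta a_j-s(n_j)$,

$$\sum_jD(n_j\|f_j)\ge\frac{L}{L+1}\,\frac{\ln(M-L-1)}{1+\delta}-L\,s\Big(\frac1{L+1}\Big). \tag{52}$$

The coefficient of $\ln M$ approaches one for large $L$ and small $\delta$.

Finally, the results extend to energy shells. Let $r=1$ and $\theta>0$. By Eq. (9), at most $e^{S-\theta\,\delta E}$ states have an energy of $b-\delta E$ or less. If

$$\delta E\ge k_BT\,(\Delta+\ln2), \tag{53}$$

Eq. (4) shows that this is at most $W/2$. The shell of width $\delta E$ below $b$ then contains at least half of all accessible states. Equations (48), (50), and (51) hold for the uniform distribution on this shell, with $\Delta+\ln2$ in place of $\Delta$.

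## IX. Conclusions

We have derived the Boltzmann distribution of the ratios $n_2/n_1$, and with it the Fermi-Dirac and Bose-Einstein distributions, from the equal probability of the states of a finite isolated gas. No temperature was assumed, and no regularity of the spectrum was needed. The entropy error is at most $Ms(r/M)$, the entropy of one particle per conserved quantity, and this value is the exact worst case whenever $r$ divides $M$. The same quantity bounds the total relative entropy of the population numbers.

The results concern non-interacting particles and upper bounds on non-negative charges. They include bosons with an exactly fixed particle number, although the optimality shown in Section VII does not extend to that special pair of charges. They do not include fermions with an exactly fixed particle number, and they have no bearing on the proposal of Ref. [1] concerning dark energy and dark matter.
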